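\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand\as{\alpha_{\scriptscriptstyle S}}
\newcommand\et{E_{\scriptscriptstyle T}}
\newcommand\xt{x_{\scriptscriptstyle T}}
\begin{document}

\begin{center}
{\LARGE\sc Jet Physics with Arbitrary\\[2mm] Parton Densities}\\[5mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
An excess of high-$\et$ jets at one collider energy can often be absorbed in
the large-$x$ gluon density. We prove that this freedom is limited once two
energies are compared. In leading-order QCD, suitably weighted jet rates at
the higher energy lie between two explicit convolutions of the spectrum at the
lower energy, for all non-negative parton densities. No parametrization, fit
or sum rule is used, and all subprocesses are treated exactly. The kernel of
the upper bound is optimal. At any fixed higher order the bound holds up to a
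remainder of order $\as^2\ln(S_2/S_1)$ times the Born rate, with a coefficient
independent of the densities. Leading threshold logarithms can only lower it.
\end{abstract}

\section{Introduction}
An excess in the tail of a jet distribution can signal new interactions only
if it cannot be attributed to the parton densities (PDFs) or to missing
perturbative terms. Mangano examined both possibilities for the 1996 Tevatron
data~\cite{Mangano96}. He found that soft-gluon resummation was unlikely to
produce the observed 30--50\% effect, whereas a harder gluon at large $x$
could absorb much of it. Jet cross sections have since been computed at NNLO
and supplemented with resummation~\cite{Currie,Generet}. The ambiguity between
PDFs and new physics remains, and is a concern for the LHC~\cite{Hammou,Cole}.
It is studied by fitting chosen families of PDFs to chosen signals.

In this paper I give a bound that covers all non-negative PDFs at once. The
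jet spectrum at a collider energy $\sqrt{S_1}$ limits, from above and from
below, the spectrum at any larger energy $\sqrt{S_2}$. A rate above the upper
limit cannot be obtained by any change of the quark or gluon densities. There
are two things to establish: {\it (i)} the bound itself at leading order (LO),
together with its optimality and the largest excess that it allows
(Section~2), and {\it (ii)} its behaviour under higher-order corrections
(Section~3). I work in QCD with five massless flavours and take collinear
factorization for granted. Electroweak and power corrections are not included.

\section{Arbitrary parton densities}
The comparison of energies is an old tool. A PDF effect should appear at a
fixed value of $\xt=2\et/\sqrt S$, and a new interaction at a fixed
$\et$~\cite{Mangano99}. The ratio of scaled jet cross sections was measured at
the Tevatron~\cite{D0}, and was noticed early on to vary little among PDF
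sets~\cite{Ellis}. The work closest to the present one is that of Mangano and
Rojo~\cite{MR}, who evaluated the PDF uncertainty of ratios between LHC
energies and proposed them as probes of new physics. Strategies for separating
PDFs from new physics in global fits are assessed in ref.~\cite{Cole}. All
these results refer to particular PDF sets or fits. PDFs can also be traded
for a complete basis of deep-inelastic structure
functions~\cite{Catani,Lappi}, but this requires the gluon-sensitive ones to
be known at large $x$. Positivity has recently been used to bound the speed of
the evolution of the PDFs themselves~\cite{BP}. I know of no earlier
inequality between jet rates at two energies that holds for arbitrary
densities.

At LO an event is described by the momentum fractions $x_1,x_2$, which are
fixed by the jet momenta, and by
\[
 w=\frac{\hat t\hat u}{\hat s^2}=v(1-v)=\frac1{4\cosh^2y^*}\le\frac14 ,
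\]
where $v=-\hat t/\hat s$ and $2y^*$ is the rapidity difference of the jets.
The dijet mass is $M^2=x_1x_2S$, and $\et^2=wM^2$. Give each event the weight
$M^2\phi(x_1,x_2,w)$ and define
\begin{align}
 W_S[\phi]&\equiv\frac1{\pi\as^2(\mu)}\int d\sigma\,M^2\phi\nonumber\\
 &=\sum_{ij}\int_0^1 dx_1\,dx_2\,dv\;f_i(x_1,\mu)\,\bar f_j(x_2,\mu)\,
 \frac{A_{ij}(w)}{w^2}\,\phi .\label{W}
\end{align}
Here $f$ and $\bar f$ are the densities of the two beam hadrons, which are the
same hadrons at both energies, and $A_{ij}/w^2$ are the squared matrix
elements listed below. I call $\phi$ {\it admissible} if it is bounded,
non-negative, non-decreasing in $x_1$ and in $x_2$, and zero when $x_1x_2$ or
$w$ falls below some positive threshold. A cut on $\et$ is admissible, and so
is a lower cut on $M$ combined with a cut on $|y^*|$.

The scale is $\mu=\kappa\sqrt S$ with any constant $\kappa$. For a rate above
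a threshold at fixed $\xt$, this is a fixed multiple of the threshold energy.
Let $\mu_{1,2}$ and $\alpha_{1,2}$ be the scales and couplings at the two
energies, and set
\begin{equation}
 dt=\frac{\as}{2\pi}\,d\ln\mu^2,\qquad
 T=\int_{\mu_1}^{\mu_2}dt=\frac6{23}\ln\frac{\alpha_1}{\alpha_2},
\end{equation}
the last form holding for one-loop running. The densities obey
$\partial_tf_k=\sum_iP_{ki}\otimes f_i$, with~\cite{AP}
\begin{align}
 P_{qq}&=\frac{8/3}{(1-z)_+}-\frac43(1+z)+2\,\delta(1-z),\nonumber\\
 P_{gg}&=\frac6{(1-z)_+}+6\Big(\frac1z-2+z-z^2\Big)+\frac{23}6\,\delta(1-z),
 \label{P}\\
 P_{gq}&=\frac43\,\frac{1+(1-z)^2}z,\qquad
 P_{qg}=\frac{z^2+(1-z)^2}2 .\nonumber
\end{align}
The bounds involve two kernels without flavour indices,
\begin{align}
 K_+&=P_{qq}+r(w)\,P_{gq},\qquad
 r(w)=\frac34\,\frac{9-25w+11w^2}{3-10w+3w^2},\nonumber\\
 K_-&=P_{gg}+\frac{15}4P_{qg}-\frac34P_{gq}.\label{K}
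\end{align}
Write $K(N)=\int_0^1dz\,z^{N-1}K(z)$. Let $G^\pm_t(dz)$ be the measure with
moments $\exp[tK_\pm(N)]$, and let
\begin{equation}
 (U^\pm_t\phi)(x_1,x_2,w)=\int G^\pm_t(dz_1)\,G^\pm_t(dz_2)\,
 \phi(z_1x_1,z_2x_2,w).
\end{equation}
The main result is the following.

\medskip\noindent
{\it If the parton densities are non-negative at the scale $\mu_1$, then at LO,
for every admissible $\phi$ and every $S_2\ge S_1$,}
\begin{equation}
 W_{S_1}[U^-_T\phi]\;\le\;W_{S_2}[\phi]\;\le\;W_{S_1}[U^+_T\phi].\label{main}
\end{equation}
{\it The same holds with $r(w)$ replaced by its maximum, $15/4$.}
\medskip

The outer members of eq.~(\ref{main}) are sums over the lower-energy events
with known weights. The proof has three steps: bounds on ratios of matrix
elements, a comparison of quark and gluon kernels, and an integration over the
scale.

\paragraph{Matrix elements.}
Take the $2\to2$ squared amplitudes~\cite{CKR} without the coupling, sum over
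final states with a factor $1/2$ for identical particles, and symmetrize in
$\hat t\leftrightarrow\hat u$. In units $\hat s=1$ one has
$\hat t^2+\hat u^2=1-2w$ and $\hat t^3+\hat u^3=3w-1$, and therefore
\begin{align}
 A_{qq'}&=\tfrac49\,(1-3w+w^2),\nonumber\\
 A_{qq}&=\tfrac49\,\big(1-\tfrac{10}3w+w^2\big),\nonumber\\
 A_{q\bar q}&=\tfrac49\,\big(1-\tfrac43w-\tfrac23w^2-4w^3\big),\label{A}\\
 A_{qg}&=1-\tfrac{25}9w+\tfrac{11}9w^2,\nonumber\\
 A_{gg}&=\tfrac94\,(1-w)^3+\tfrac5{24}\,w(1-2w)(4-9w).\nonumber
\end{align}
The labels denote initial states, and $q'$ is a quark or antiquark of another
flavour. At $90^\circ$ the five values of $A/w^2$ are $20/9$, $44/27$, $4$,
$55/9$ and $191/12$. From now on $q$ runs over the ten quarks and antiquarks.
I claim that, for every parton $j$ and for $0\le w\le1/4$,
\begin{equation}
 \frac32\le\frac{A_{gj}}{A_{qj}}\le r(w),\qquad\qquad
 \frac{15}4\le\frac{\sum_qA_{qj}}{A_{gj}}\le\frac{40}9 .\label{ratios}
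\end{equation}

Note that $r=A_{qg}/A_{qq}$, and put $\rho=A_{gg}/A_{qg}$. Then
\[
 \frac49\,r-1=\frac{5w+2w^2}{9-30w+9w^2},\qquad
 \frac49\,\rho-1=\frac{(8w+11w^2+36w^3)/6}{9-25w+11w^2}.
\]
Both numerators increase, and both denominators are positive and decrease.
Hence $r$ grows from $9/4$ to $15/4$, and $\rho$ from $9/4$ to $573/220<8/3$.
The second numerator is at most $13w/6$, so the second fraction has the
smaller numerator and the larger denominator. Thus $\rho\le r$. This proves
eq.~(\ref{ratios}) for $j=g$, where the two ratios are $\rho$ and $10/\rho$.

If $j$ is a quark or antiquark, the sum in eq.~(\ref{ratios}) equals
$A_\Sigma=8A_{qq'}+A_{qq}+A_{q\bar q}$, and
\begin{align*}
 A_{qq'}-A_{qq}&=\tfrac4{27}\,w,\\
 A_{q\bar q}-A_{qq'}&=\tfrac4{27}\,w\,(5-5w-12w^2),\\
 A_{qg}-\tfrac32A_{q\bar q}&=\tfrac19\,(3-17w+15w^2+24w^3),\\
 A_\Sigma-\tfrac{15}4A_{qg}&=\tfrac1{108}\,(75-251w-95w^2-192w^3),\\
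 \tfrac{40}9A_{qg}-A_\Sigma&=\tfrac4{81}\,w\,(8+35w+36w^2).
\end{align*}
The polynomials in parentheses in the second, third and fourth lines decrease
on $[0,1/4]$, ending at $3$, $1/16$ and $53/16$. All five differences are
therefore non-negative, which completes the proof of eq.~(\ref{ratios}).

\paragraph{Comparison of the kernels.}
Let kernels act on weights by $(P\psi)(x)=\int_0^1dz\,P(z)\psi(zx)$, so that
$\int dx\,\psi\,(P\otimes f)=\int dx\,f\,(P\psi)$. I write $P\preceq P'$ if
$P\psi\le P'\psi$ for every smooth, non-negative, non-decreasing $\psi$ with
$\psi(0)=0$. Clearly $P_{gq}\succeq0$ and $P_{qg}\succeq0$.

Consider the combinations suggested by the effective-subprocess approximation
of Combridge and Maxwell~\cite{CM},
\[
 K^0_q=P_{qq}+\tfrac94P_{gq},\qquad K^0_g=P_{gg}+\tfrac{40}9P_{qg}.
\]
The poles at $z=0$ cancel in their difference:
\begin{equation}
 D\equiv K^0_g-K^0_q=\frac{10/3}{(1-z)_+}-\frac{22+z+14z^2}9
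 +\frac{11}6\,\delta(1-z).
\end{equation}
For $z<1$, the inequality $1/(1-z)\ge1+z+z^2$ gives
$D(z)\ge(8+29z+16z^2)/9>0$. The first moment, on the other hand, is negative:
\[
 \int_0^1dz\,D=-\frac{22}9-\frac1{18}-\frac{14}{27}+\frac{11}6=-\frac{32}{27}.
\]
It follows that
\begin{equation}
 (D\psi)(x)=\int_0^1dz\,D(z)\,[\psi(zx)-\psi(x)]-\frac{32}{27}\,\psi(x)\le0,
 \label{D}
\end{equation}
that is, $K^0_g\preceq K^0_q$. This is the physical content of the bound. For
an increasing weight, the contribution of a gluon falls with the scale
relative to that of a quark at the same $x$, even when the partons it
radiates are counted.

The kernel that governs an incoming parton $i$ colliding with a parton $j$ is
$K_{i|j}=\sum_kP_{ki}A_{kj}/A_{ij}$, namely
\[
 K_{q|j}=P_{qq}+\frac{A_{gj}}{A_{qj}}\,P_{gq},\qquad
 K_{g|j}=P_{gg}+\frac{\sum_qA_{qj}}{A_{gj}}\,P_{qg}.
\]
Equations~(\ref{ratios}) and~(\ref{D}), with $r\ge9/4$, give
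\begin{gather*}
 K_-\preceq P_{gg}+\tfrac{15}4P_{qg}\preceq K_{g|j}\preceq K^0_g
 \preceq K^0_q\preceq K_+,\\
 K_-\preceq K^0_g-\tfrac34P_{gq}\preceq P_{qq}+\tfrac32P_{gq}
 \preceq K_{q|j}\preceq K_+ .
\end{gather*}
For all flavours and all angles, then,
\begin{equation}
 K_-\preceq K_{i|j}\preceq K_+ .\label{order}
\end{equation}

\paragraph{Integration over the scale.}
This step adapts the standard comparison argument for monotone Markov
processes~\cite{Massey}. Both $K_\pm(z)$ are positive for $z<1$. For $K_-$
this holds because
\[
 P_{gg}=\frac{6(1-z+z^2)^2}{z(1-z)}\ge\frac{27}{8z}>\frac2z\ge\frac34P_{gq}.
\]
Consequently
\[
 K_\pm(N)-K_\pm(2)=\int_0^1dz\,zK_\pm(z)\,(z^{N-2}-1)
\]
has the L\'evy--Khintchine form for a process with positive jumps in
$\ln(1/z)$. Hence $e^{-tK_\pm(2)}zG^\pm_t(dz)$ is a probability measure on
$(0,1]$. In particular $G^\pm_t\ge0$, so $U^\pm_t$ preserves admissibility. It
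also preserves smoothness in $x_1,x_2$. On smooth weights
$\partial_tU^\pm_t=(K_\pm^{(1)}+K_\pm^{(2)})U^\pm_t$, where the superscript
indicates the momentum fraction acted upon.

Let $\phi$ be smooth in $x_1,x_2$, and put $\phi_t=U^\pm_{T-t}\phi$. Let
$F(t)$ be the expression~(\ref{W}) with the weight $\phi_t$ and the densities
evolved by $t$ from $\mu_1$. Then $F(0)=W_{S_1}[U^\pm_T\phi]$,
$F(T)=W_{S_2}[\phi]$, and
\begin{equation}
 \frac{dF}{dt}=\sum_{ij}\int dx_1dx_2dv\,f_i\bar f_j\,\frac{A_{ij}}{w^2}
 \Big[(K_{i|j}-K_\pm)^{(1)}+(K_{j|i}-K_\pm)^{(2)}\Big]\phi_t .\label{dF}
\end{equation}
LO evolution towards larger scales keeps the densities
non-negative~\cite{BLT}. By eq.~(\ref{order}), $dF/dt\le0$ for the upper sign
and $dF/dt\ge0$ for the lower sign. This is eq.~(\ref{main}). Increasing $r$
to $15/4$ affects none of the inequalities used.

For a general admissible weight, average $\phi(z_1x_1,z_2x_2,w)$ with a smooth
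density over $1-\epsilon<z_{1,2}<1$. The averaging commutes with $U^\pm_T$ and
yields smooth admissible weights. As $\epsilon\to0$ they converge boundedly
and almost everywhere, so eq.~(\ref{main}) passes to the limit. This completes
the proof.

\paragraph{Optimality.}
Let $\phi$ be smooth and vanish for $x_1x_2<\tau$. Consider $pp$ collisions,
and suppose that at $\mu_1$ the proton contains only $u$ quarks for $x>\tau$,
with any shape. For a small enough normalization the sum rules can be met with
partons at $x<\tau$, which never contribute. Since $K_{u|u}=K_+$, the two
sides of the upper bound have the same derivative at $T=0$. No smaller kernel
can therefore replace $K_+$, at any angle. The slack for these densities is of
order $T^2$, and $T\simeq0.014$ between 8 and 13.6~TeV. I do not claim that
$K_-$ is optimal, although it has the same soft and virtual terms as the $gg$
channel.

\paragraph{Consequences.}
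In the rest of the paper I set $r=15/4$. Let
$\Sigma_S(\tau)=\int_{M^2>\tau S}M^2d\sigma$, with a fixed cut on $|y^*|$.
Equation~(\ref{main}) gives
\begin{equation}
 \int_\tau^1G^-_{2T}(dz)\,\Sigma_{S_1}\Big(\frac\tau z\Big)\;\le\;
 \frac{\alpha_1^2}{\alpha_2^2}\,\Sigma_{S_2}(\tau)\;\le\;
 \int_\tau^1G^+_{2T}(dz)\,\Sigma_{S_1}\Big(\frac\tau z\Big).\label{cum}
\end{equation}
The same formula holds for the one-jet inclusive distribution, with
$\Sigma_S(\tau)=\int_{\xt^2>\tau}\et^2\,d\sigma$. This corresponds to
$\phi=2w\,\theta(4wx_1x_2-\tau)$.

The convolutions become products for the moments $\int M^2(M^2/S)^nd\sigma$
with $n\ge1$, whose weights are increasing limits of admissible ones. The
ratio $R_n$ of such a moment at $S_2$ to that at $S_1$ obeys
\begin{equation}
 \Big(\frac{\alpha_2}{\alpha_1}\Big)^{p_-}\le R_n\le
 \Big(\frac{\alpha_2}{\alpha_1}\Big)^{p_+},\qquad
 p_\pm=2-\frac{12}{23}K_\pm(n+1).\label{mom}
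\end{equation}
With $h_N=\sum_{k=1}^N1/k$,
\begin{align*}
 K_+(N)&=2-\frac83h_N+\frac4{3N(N+1)}+\frac{5(N^2+N+2)}{N(N^2-1)},\\
 K_-(N)&=\frac{23}6-6h_N+\frac6{N(N-1)}+\frac6{(N+1)(N+2)}\\
 &\quad+\frac{N^2+N+2}{N(N+1)}\Big[\frac{15}{8(N+2)}-\frac1{N-1}\Big].
\end{align*}
Some values are given in table~\ref{tab}. The upper limit in eq.~(\ref{mom})
also applies to $\Sigma_{S_2}(\tau)/\Sigma_{S_1}(\tau)$ whenever the
lower-energy data satisfy
$\Sigma_{S_1}(\tau')\le(\tau/\tau')^n\,\Sigma_{S_1}(\tau)$ for all
$\tau'>\tau$. This follows on inserting that condition in eq.~(\ref{cum}).

\begin{table}[h]
\centering
\begin{tabular}{cccc}\hline
 $n$ & $p_+$ & $p_-$ & $R_n$ (13.6 TeV over 8 TeV)\\ \hline
 2 & 1.92 & 5.14 & 0.759 -- 0.902\\
 4 & 3.41 & 6.91 & 0.690 -- 0.833\\
 6 & 4.10 & 7.98 & 0.652 -- 0.803\\
 8 & 4.55 & 8.76 & 0.625 -- 0.784\\ \hline
\end{tabular}
\caption{\small\it The LO bounds of eq.~(\ref{mom}), rounded outwards. The
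last column uses $\alpha_1=0.085$ and one-loop running.}\label{tab}
\end{table}

We can now ask how large an excess the PDFs are able to absorb. Take a
reference set, and let $\gamma$ be the fraction of incoming partons that are
gluons in its $n$-th moment at $S_1$. {\it Any other non-negative set with the
same moment at $S_1$ exceeds the reference at $S_2$ by at most the factor}
\begin{equation}
 1+\eta=\exp\big\{2T\,[K_+-(1-\gamma)P_{qq}-\gamma K_-]\big\},\label{eta}
\end{equation}
{\it with all kernels evaluated at $N=n+1$.}

To see this, note that the evolution matrix $E=\exp[TP(N)]$ has non-negative
entries, with $E_{qq}\ge e^{TP_{qq}}$. Equation~(\ref{order}) gives
$\sum_kA_{kj}P_{ki}\ge K_-A_{ij}$. Multiplying by $E$ and integrating over the
scale, we get $\sum_kA_{kj}E_{ki}\ge e^{TK_-}A_{ij}$. Thus
$\sum_kA_{kj}E_{ki}\ge e^{T\lambda_i}A_{ij}$, with $\lambda_q=P_{qq}$ and
$\lambda_g=K_-$. Applied to each beam in turn, this shows that the part of $W$
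coming from the pair $(i,j)$ at $\mu_1$ is multiplied by at least
$e^{T(\lambda_i+\lambda_j)}$. By convexity of the exponential, the reference
value of $W$ is multiplied by at least
$\exp\{2T[(1-\gamma)P_{qq}+\gamma K_-]\}$. For the other set the factor is at
most $e^{2TK_+}$, and eq.~(\ref{eta}) follows.

As an illustration take $n=4$ and a quark-dominated reference set with
$\gamma=0.15$. Then $\eta<6.2\%$ between 8 and 13.6~TeV ($\alpha_1=0.085$),
and $\eta<18\%$ between 630 and 1800~GeV ($\alpha_1=0.12$). Suppose that the
data exceed the reference by fractions $\delta_1$ and $\delta_2$ at the two
energies, with $\delta_1\le\delta_2S_1/S_2$. This describes an effect growing
at least like $M^2$ at fixed $M^2/S$. Fitting both moments requires
$(1+\delta_2)/(1+\delta_1)\le1+\eta$, and hence
\begin{equation}
 \delta_2\le\frac{\eta}{1-(1+\eta)S_1/S_2}.
\end{equation}
The right-hand side is below 10\% for the LHC energies and below 21\% for the
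Tevatron energies. With these inputs, no choice of densities could absorb a
50\% excess of this kind.

Two of the hypotheses deserve a comment. First, positivity of
$\overline{\rm MS}$ densities is not automatic beyond LO~\cite{CRS}, although
it is expected at large scales~\cite{CFH}. It is needed here only at the scale
of the jets, and only for $x$ above the threshold. Second, an upper cut on jet
rapidities is not admissible unless it is inactive. Since
$\cosh y\le1/\xt$, the cut $|y|<2.5$ is inactive for $\xt>0.17$, which is the
region of interest.

\section{Higher-order corrections}
The deviation of $W_{S_2}/W_{S_1}$ from unity starts at order
$\as\ln(S_2/S_1)$, and this term is given exactly by the LO calculation. One
expects the corrections to eq.~(\ref{main}) to be smaller by a further power
of $\as$. The point to be checked is that no choice of PDFs, however
irregular, can make their coefficient large.

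Consider the dijet mass distribution, with an infrared-safe jet algorithm that
contains no dimensionful parameter, and a fixed cut on $|y^*|$. Let
$\phi(M^2/S)$ be smooth, non-negative, non-decreasing and zero below $\tau$.
At any fixed order, factorization gives
\begin{align}
 W_S[\phi]&=\sum_{ij}\int dx_1dx_2\,f_i\bar f_j\;(C_{ij}\phi)(x_1x_2),
 \nonumber\\
 (C_{ij}\phi)(\xi)&=H_{ij}\,\phi(\xi)+\sum_{m=1}^{m_0}\as^m\int_0^1d\zeta\,
 c^{(m)}_{ij}\Big(\zeta,\ln\frac{\xi}{\kappa^2}\Big)\,\phi(\zeta\xi).
\end{align}
Here $\zeta=M^2/\hat s$, and $H_{ij}>0$ is the integral of $A_{ij}/w^2$ over
the accepted angles. Infrared safety enters through the usual statement that
the $c^{(m)}_{ij}$ are distributions in $\zeta$. They are polynomials in the
logarithm. A different scale choice, such as $\mu=M/2$, takes the same form
when re-expanded to the given order.

Let ${\cal P}_{ki}=P_{ki}+{\cal O}(\as)$ be the splitting functions to the
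chosen order. Define $T$ as $\int dt$ with the corresponding running coupling,
and $\phi_t=U^+_{T-t}\phi$ and $F(t)$ as before. Equation~(\ref{dF}) becomes
$dF/dt=\sum_{ij}\int dx_1dx_2\,f_i\bar f_j\,X_{ij}(x_1x_2,t)$, with
\begin{equation}
 X_{ij}=\Big[\sum_k\big({\cal P}_{ki}C_{kj}+{\cal P}_{kj}C_{ik}\big)
 +\partial_tC_{ij}-2\,C_{ij}K_+\Big]\phi_t .\label{X}
\end{equation}
This function contains no PDFs, and it vanishes for $\xi<\tau$. Define
\[
 \varepsilon(t)=\max_{ij}\;\max_{\tau\le\xi\le1}\frac{X_{ij}(\xi,t)}{H_{ij}},
 \qquad
 B(t)=\sum_{ij}H_{ij}\int_{x_1x_2>\tau}dx_1dx_2\,f_i\bar f_j ,
\]
so that $B$ is the Born value of $W$ for all events above threshold. If the
densities are non-negative between $\mu_1$ and $\mu_2$, then
\begin{equation}
 W_{S_2}[\phi]\le W_{S_1}[U^+_T\phi]+\int_0^Tdt\,\varepsilon(t)\,B(t),
 \qquad\varepsilon(t)\le c\,\as ,\label{ho}
\end{equation}
where the constant $c$ does not depend on the densities.

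The first inequality is immediate. For the second, observe that the term of
order $\as^0$ in eq.~(\ref{X}) is
\[
 \int dv\,\frac{A_{ij}}{w^2}\,\big(K_{i|j}+K_{j|i}-2K_+\big)\phi_t ,
\]
which is non-positive by eq.~(\ref{order}). Every other term carries a factor
$\as$, since $\partial_t\as={\cal O}(\as)$. Each of them is obtained by
applying to $\phi_t$ finitely many convolutions with distributions on
$[\tau,1]$, and multiplications by powers of $\ln\xi$. It is therefore bounded
in terms of finitely many derivatives of $\phi_t$. Finally,
\[
 \sup|\partial_\xi^k\phi_t|\le G^+_{2(T-t)}\big([\tau,1]\big)\,
 \sup|\partial_\xi^k\phi| ,
\]
which is uniformly bounded for $T$ in any finite range. This proves
eq.~(\ref{ho}). The lower bound is treated in the same way.

The remainder is thus of order $\as^2\ln(S_2/S_1)$ times the Born rate. Its
coefficient depends on the weight, the cuts, the jet algorithm and $\kappa$.
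It can be obtained from the known partonic cross sections~\cite{Currie} by a
one-dimensional maximization in each channel, with no fit. I have not
evaluated it, and the numbers of Section~2 remain LO numbers.

The corrections most likely to be large at high mass are the threshold
logarithms, and for the leading ones the sign can be determined. In the
resummation of the dijet mass distribution used in
refs.~\cite{Mangano96,CMNT}, the moments of each incoming density are
multiplied by a factor $\Delta_i$, with
\begin{equation}
 \ln\Delta_i(N)=\frac{C_i}\pi\int_0^1dz\,\frac{z^{N-1}-1}{1-z}
 \int_{\mu^2}^{(1-z)^2\mu^2}\frac{dq^2}{q^2}\,\as(q),
\end{equation}
where $C_q=4/3$ and $C_g=3$. I have identified the hard scale with $\mu$,
which is allowed at this accuracy, and I freeze the coupling below some
infrared scale. The cross section keeps the form~(\ref{W}) in terms of the
dressed densities $\Delta_if_i$. Their diagonal evolution kernels are
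$P_{ii}+C_iQ$, where
\begin{equation}
 Q(z)=\bigg[\frac2{1-z}\Big(\frac{\as((1-z)\mu)}{\as(\mu)}-1\Big)\bigg]_+ .
\end{equation}
The off-diagonal kernels are suppressed by $1/N$. Their corrections are
outside the accuracy of this resummation, and I keep them at LO. The following
statement refers to the approximation so defined, with dressed densities that
are non-negative at $\mu_1$.

By asymptotic freedom the function inside the plus prescription is
non-negative. Writing $Q\psi$ as an integral of $\psi(zx)-\psi(x)$, as in
eq.~(\ref{D}), we find $Q\preceq0$. Therefore
\begin{equation}
 K_-+3\,Q\;\preceq\;K_{i|j}+C_iQ\;\preceq\;K_++\tfrac43\,Q\;\preceq\;K_+ .
\end{equation}
All these kernels are still positive for $z<1$, and convolutions at different
$t$ commute. The proof of Section~2 then applies unchanged, with $TK_+$
replaced by $\int dt\,(K_++\frac43Q)$ and $TK_-$ by $\int dt\,(K_-+3Q)$. In
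particular, the upper bound in eq.~(\ref{main}) remains valid as it stands.
The leading soft logarithms enhance the rate at each energy, but they enhance
it less at the higher one. Subleading logarithms depend on the colour flow and
on the jet definition~\cite{KOS}. They are covered here only order by order,
through eq.~(\ref{ho}).

\section{Conclusions}
The results of this paper are the following.
\begin{itemize}
\item At LO, the jet spectrum at one collider energy bounds the admissibly
weighted rates at any higher energy from both sides, eq.~(\ref{main}). The
only property of the PDFs that is used is positivity. The kernel of the upper
bound is that of identical-quark scattering, and cannot be improved.
\item The freedom to hide an excess in the large-$x$ gluon, left open in
ref.~\cite{Mangano96}, is limited by eq.~(\ref{eta}). In the quark-dominated
example considered, fixing a mass moment at 8~TeV leaves room for an increase
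of about 6\% at most at 13.6~TeV, whatever the new densities.
\item At any fixed order the bound on smoothly weighted dijet rates holds up
to a remainder whose coefficient is independent of the PDFs. The leading
threshold logarithms can only lower the upper limit.
\end{itemize}
A precision comparison with data requires the numerical value of the remainder
in eq.~(\ref{ho}), the electroweak corrections, and the correlation of the
experimental uncertainties between the two energies.

\end{document}
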